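\documentclass[draftcls, onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Linear Programming Decoding Near Capacity Requires Exponentially Many Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear programming (LP) decoding improves when valid inequalities are added, and with enough of them it approaches channel capacity. We determine how many are needed, up to the value of an exponent. On the binary-input AWGN channel, every LP in the code bits that decodes a linear code of length $n$ within $\eps$ of capacity has $n\exp(\Omega(\eps^{-1/8}))$ inequalities, however the code and the inequalities are chosen, while $\exp(\eps^{-O(1)})$ inequalities per bit suffice. An LP of polynomial size therefore leaves a gap of $\Omega(1/\log^8 n)$. The bound comes from a theorem for arbitrary binary codes and a broad class of LPs with auxiliary variables, including Tanner graphs with state bits and low levels of lift-and-project.
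\end{abstract}

\section{Introduction}
The LP decoder of Feldman, Wainwright, and Karger \cite{FWK} optimizes the likelihood over a polytope that contains the code. When its solution is a codeword, that codeword is certified to be maximum-likelihood (ML). When it is not, the polytope can be tightened. Taghavi and Siegel \cite{TS} did this adaptively with redundant parity checks (RPCs), obtained substantial gains on the AWGN channel, and asked what lift-and-project cuts, Gomory cuts, or cuts designed for decoding could achieve.

With enough constraints one can reach the Shannon limit. Feldman and Stein \cite{FS} proved that LP decoding of expander codes achieves the capacity of symmetric channels with bounded log-likelihood ratios. Their component codes grow as the gap $\eps$ to capacity shrinks, and the size of the LP is exponential in the component length. Polar codes, which come with no certificate, reach the same gap with $O(\log(1/\eps))$ operations per bit \cite{GX}, \cite{HAU}. This raises the question of whether a better choice of code and cuts could make LP decoding comparably cheap.

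The earlier negative results concern particular codes and particular cuts. Vontobel and Koetter \cite{VK} bounded the threshold of the basic LP for low-density parity-check (LDPC) codes. Bazzi and Audah \cite{BA} showed that RPCs do not raise the threshold of sufficiently expanding, nondegenerate LDPC codes. Ghazi and Lee \cite{GL} limited the gain from the Sherali--Adams and Lasserre hierarchies on random regular codes. The density bound of Sason and Urbanke \cite{SU} applies to all linear codes, but grows only as $\log(1/\eps)$. Lower bounds on extended formulations, such as \cite{CLRS} and \cite{KL}, allow arbitrary inequalities, but treat worst-case constraint satisfaction. We know of no earlier converse in terms of the gap to capacity that allows arbitrary cuts.

We show that the exponential cost is unavoidable. For every linear code, a collection of valid inequalities in the code bits that decodes within $\eps$ of the AWGN capacity has $n\exp(\Omega(\eps^{-1/8}))$ members. The underlying theorem permits nonlinear codes and auxiliary variables, under a condition on how far the slack of an inequality can exceed its average. It shows, for example, that on any Tanner graph of linear size, state bits included, the component length must be a power of $1/\eps$. We also prove that no number of cuts suffices if each is an RPC constraint or involves only $o(\eps^{-1/6})$ bits.

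The proofs construct a feasible point that is better than the transmitted codeword. For a code near capacity, the posterior distribution at a slightly lower signal-to-noise ratio (SNR) looks like a product distribution in most directions. Its mean is nearly optimal, and there is room to move it further without violating any constraint. Three ingredients come from earlier work. The closeness of the output of a good code to a product distribution, and its use with transportation inequalities, are from \cite{SV} and \cite{PV}. Signed measures as feasible points are standard for extended formulations \cite{CLRS}. The Gaussian projection that selects the direction of motion is from discrepancy theory \cite{Roth}, \cite{ES}.

Section II fixes the model. Section III proves the general bound, and Section IV applies it to cuts and to codes on graphs. Section V discusses what remains open.

\section{LP Relaxations of ML Decoding}
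We write bits as $\pm1$, so a code is a set $\C\subset\{\pm1\}^n$. A uniformly chosen codeword $X$ is sent over the AWGN channel at a fixed SNR $\tau>0$. After scaling, the received vector is
\[
Y=\tau X+\sqrt\tau\,B,
\]
where $B$ is standard Gaussian. The vector of log-likelihood ratios is $2Y$, so the ML decoder maximizes $\ip{Y}{x}$ over $\C$.

Logarithms are natural, and $c(\tau)$ is the capacity. The function $c$ is concave, and $\alpha=2c'(\tau)$ lies in $(0,1]$ \cite{GSV}. Put $\sigma=\sqrt{\tau^2+\tau}$, so that $\E\|Y\|_1^2\le\sigma^2n^2$. The symbols $\kappa,\kappa_1,\kappa_2,\ldots$ denote positive constants that depend only on $\tau$, and $\kappa$ may differ between statements. For real functions $\nu$ and $a$ on $\C$ we write $\nu(a)=\sum_x\nu(x)a(x)$.

\begin{definition}
A \emph{relaxation of size $s$} consists of a polyhedron $Q$, given by $s$ linear inequalities and any number of linear equations, a linear map $p$ with $p(Q)\subset[-1,1]^n$, and for each $x\in\C$ a point $z(x)\in Q$ with $p(z(x))=x$. The slack of the $j$th inequality at $z(x)$ is denoted by $a_j(x)\ge0$. The relaxation has \emph{no auxiliary variables} if $p$ is the identity. The decoder computes $\val(Y)=\max_{x\in p(Q)}\ip{Y}{x}$, and it \emph{fails} if $\val(Y)>\ip{Y}{X}$.
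\end{definition}

A decoder that adaptively draws cuts from a pool fails whenever the relaxation formed by the entire pool fails. Lower bounds on $s$ are therefore lower bounds on the pool.

Feasible points can be produced from signed weights. If $\nu:\C\to\mathbb R$, then by linearity
\begin{equation}\label{signed}
\nu(1)=1\ \text{ and }\ \nu(a_j)\ge0\ \text{for all } j
\quad\Longrightarrow\quad \sum_x\nu(x)\,x\in p(Q).
\end{equation}

\begin{definition}
A code with a relaxation is \emph{$\eps$-good} if $\frac1n\log|\C|\ge c(\tau)-\eps$, the probability of failure is at most $\eps$, and $n\ge1/\eps$.
\end{definition}

For an $\eps$-good code, the ML error probability is at most $\eps$. Moreover, $\val(Y)-\ip{Y}{X}$ is at most $2\|Y\|_1$ and vanishes unless the decoder fails. Fano's inequality and the Cauchy--Schwarz inequality thus give
\begin{equation}\label{good}
H(X|Y)\le2\eps n,\qquad \E\val(Y)\le(\tau+2\sigma\sqrt\eps)\,n.
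\end{equation}

We use two published inequalities.
\begin{itemize}
\item[(T)] \emph{Transportation inequality} \cite{Tal}, \cite{OV}. If a probability density $q=e^{-U}$ satisfies $\nabla^2U\succeq\beta I$ with $\beta>0$, then every distribution $P$ has a coupling with $q$ whose mean squared Euclidean distance is at most $(2/\beta)D(P\|q)$.
\item[(S)] \emph{\v Sid\'ak's inequality} \cite{Sid}. The Gaussian measure of an intersection of slabs symmetric about the origin is at least the product of their measures.
\end{itemize}

\section{A Bound on the Size of the Relaxation}
\begin{definition}
Let $A\ge1$. A relaxation is \emph{$(A,\eta)$-balanced} if $\C$ has a partition with two properties. First, the class $W$ containing $X$ has entropy at most $\eta n$. Second, on every class, the maximum of each slack $a_j$ is at most $A$ times its average over that class.
\end{definition}

The partition may be trivial, in which case $\eta=0$. Section IV shows that the usual relaxations of linear codes are balanced with small $A$ and $\eta$.

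\begin{theorem}\label{main}
If a binary code with an $(A,\eta)$-balanced relaxation of size $s$ is $\eps$-good, then
\[
\eps+\eta\ \ge\ \frac{\kappa}{\big(A\log(3+s/n)\big)^{8}}.
\]
\end{theorem}

\subsection{Properties of the Posterior Distribution}
Throughout this section the code is $\eps$-good and $\delta=3\eps+\eta$. Fix $0<\theta\le\frac12\min(\tau,1)$. We split the observation as $Y=Y'+\sqrt\theta\,Z$, where
\[
Y'=(\tau-\theta)X+\sqrt{\tau-\theta}\,B',\qquad Z=\sqrt\theta\,X+G,
\]
and $B',G$ are independent standard Gaussian vectors.

Let $F=(Y',W)$. Let $\mu$ be the distribution of $X$ given $F$, with mean $m$ and covariance matrix $\Sigma$. Let $\mu^\circ$ be the product distribution with the same marginals. Denote by $K$ the relative entropy of the law of $Z$ under $\mu$ with respect to its law under $\mu^\circ$. All of these are functions of $F$.

\begin{lemma}\label{info}
We have $\E K\le\delta n$ and $\E\tr\Sigma\ge(\alpha-2\delta/\theta)n$.
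\end{lemma}
\begin{proof}
Under $\mu^\circ$, the law of $Z$ is the product of its marginals under $\mu$. Hence
\[
\E K=\sum_iI(X_i;Z_i|F)-I(X;Z|F).
\]
Put $\gamma=c(\tau)-c(\tau-\theta)\ge\alpha\theta/2$. We have $I(X_i;Z_i|F)\le h(Z_i|Y'_i)-h(G_i)$. The right side is concave in the law of $X_i$ and invariant under a change of sign. It is therefore largest for a uniform bit, where it equals $\gamma$. In the other direction, (\ref{good}) gives
\begin{align*}
I(X;Z|F)&\ge H(X|Y')-H(W)-H(X|Y)\\
&\ge\log|\C|-nc(\tau-\theta)-\eta n-2\eps n\ \ge\ (\gamma-\delta)n.
\end{align*}
This proves the first claim. The second follows from the same lower bound, because $I(X;Z|F)\le\sum_iI(X_i;Z_i|F)\le\frac\theta2\E\tr\Sigma$.
\end{proof}

A small value of $K$ forces many linear forms of $X$ to be nondegenerate and to have light tails under $\mu$.

\begin{lemma}\label{tails}
There is $\kappa_1\le1$ with the following property. If $\theta\le\kappa_1$ and $\delta\le\kappa_1\theta^4$, then with probability at least $\alpha/8$ over $F$ there is a subspace $V\subset\mathbb R^n$ of dimension at least $\alpha n/8$ such that
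\begin{itemize}
\item[(a)] $V$ lies in the span of the eigenvectors of $\Sigma$ with eigenvalues in $[\alpha/8,16/\alpha]$;
\item[(b)] $\E_\mu\min\{\ip{e}{X-m}^4,\theta^{-2}\}\le81$ for every unit vector $e\in V$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix I.
\end{proof}

\subsection{Moving the Posterior Mean}
Let $\pi$ be the uniform distribution on the class $W$, and let $m_\pi$ be its mean. The next lemma quantifies how far the posterior mean has to be moved.

\begin{lemma}\label{gain}
Let $\Delta$ be a random vector such that $(1-\theta)m+\theta m_\pi+\Delta$ always lies in $p(Q)$. If $\E\ip{Y}{\Delta}\ge(2+2\sigma)\theta n$, then $\theta\le2\sigma\sqrt\eps$.
\end{lemma}
\begin{proof}
Feasibility gives $\val(Y)\ge\ip{Y}{m}-2\theta\|Y\|_1+\ip{Y}{\Delta}$. Since $m=\E[X|F]$,
\[
\E\ip{Y}{m}=\E\ip{Y'}{X}+\theta\,\E\|m\|^2\ge(\tau-\theta)n.
\]
Thus $\E\val(Y)\ge(\tau+\theta)n$, and we compare with (\ref{good}).
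\end{proof}

The direction of motion should be well correlated with the noise $G$ and nearly orthogonal to $s$ prescribed vectors.

\begin{lemma}\label{direction}
Let $V$ be as in Lemma \ref{tails}, and let $w_1,\ldots,w_s\in V$. There are a number $T$ with $T^2\le\kappa_2\log(3+s/n)$ and an odd continuous map $u:\mathbb R^n\to V$ such that
\[
|\ip{u}{w_j}|\le T\|w_j\|\ \text{ for all }j,
\qquad \E_G\ip{G}{\Sigma u(G)}\ge\alpha^2n/128.
\]
\end{lemma}
\begin{proof}
Set $T^2=2\log\big(2^{21}\alpha^{-5}(1+s/n)\big)$. Let $d=\dim V$, and let $\Pi$ be the orthogonal projection onto $V$. Define $u(G)$ as the point nearest to $\Pi G$ in the symmetric convex set
\[
\mathscr S=\{v\in V:\ |\ip{v}{w_j}|\le T\|w_j\|\text{ for all }j\}.
\]
By (S), the standard Gaussian measure of $\mathscr S$ in $V$ is at least $(1-e^{-T^2/2})^s\ge\exp(-2se^{-T^2/2})$. Applying (T) to the Gaussian measure conditioned on $\mathscr S$ gives
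\[
\E\|u-\Pi G\|^2\le4se^{-T^2/2}\le2^{-16}\alpha^4d.
\]
By property (a), $\tr(\Sigma\Pi)\ge\alpha d/8$ and $\E\|\Pi\Sigma G\|^2\le(16/\alpha)^2d$. The Cauchy--Schwarz inequality now yields
\[
\E\ip{G}{\Sigma u}=\tr(\Sigma\Pi)+\E\ip{\Pi\Sigma G}{u-\Pi G}
\ge\frac{\alpha d}{8}-\frac{\alpha d}{16}\ge\frac{\alpha^2n}{128}.
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $D=\log(3+s/n)$ and set
\[
\theta=\frac{\kappa_3}{(AD)^2},\qquad b=\frac{2^{11}(1+\sigma)}{\alpha^3},\qquad\lambda=b\sqrt\theta.
\]
Here $\kappa_3$ is a small constant; in particular $\theta\le\kappa_1$ and $2\sigma\theta<1$. It suffices to prove that $\delta>\kappa_1\theta^4$, so suppose otherwise.

Fix $F$ for which the subspace $V$ of Lemma \ref{tails} exists. Let $w_j$ be the projection onto $V$ of $\E_\mu[a_j(X)(X-m)]$, and take $u=u(G)$ from Lemma \ref{direction}. Consider the signed weights
\[
\nu(x)=(1-\theta)\mu(x)+\theta\pi(x)+\lambda\ip{u}{x-m}\,\mu(x).
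\]
They sum to one, and their mean is $(1-\theta)m+\theta m_\pi+\Delta$ with $\Delta=\lambda\Sigma u$. For all other values of $F$, set $\Delta=0$, which is trivially feasible.

\emph{Feasibility:} Since $u\in V$,
\begin{equation}\label{slack}
\nu(a_j)\ge(1-\theta)\mu(a_j)+\theta\pi(a_j)-\lambda T\|w_j\|.
\end{equation}
If $w_j\ne0$, put $\xi=\ip{w_j}{X-m}/\|w_j\|$, so that $\|w_j\|=\E_\mu[a_j\xi]$. Lemma \ref{tails} gives $\E_\mu\xi^2\le16/\alpha$ and $\mu(|\xi|>\theta^{-1/2})\le81\theta^2$. We use property (b) on $\{|\xi|\le\theta^{-1/2}\}$ and Cauchy--Schwarz on its complement. For every $R>0$ this gives
\[
\E_\mu\big[|\xi|;\,|\xi|>R\big]\le81R^{-3}+36\,\theta/\sqrt\alpha.
\]
On the support of $\mu$ we have $0\le a_j\le A\pi(a_j)$. Splitting $\E_\mu[a_j\xi]$ at $|\xi|=R=1/(2\lambda T)$, we obtain
\[
\lambda T\|w_j\|\le\tfrac12\mu(a_j)
+\theta\pi(a_j)\cdot A\Big(648\,b^4T^4\theta+36\,bT\sqrt{\theta/\alpha}\Big).
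\]
Now $AT^4\theta\le\kappa_2^2\kappa_3$ and $AT\sqrt\theta\le\sqrt{\kappa_2\kappa_3}$. For small $\kappa_3$, the factor multiplying $\theta\pi(a_j)$ is therefore at most one. By (\ref{slack}), $\nu(a_j)\ge0$ for every $j$, and by (\ref{signed}) the mean of $\nu$ lies in $p(Q)$.

\emph{Objective value:} Recall that $Y=Y'+\theta X+\sqrt\theta\,G$. The vector $G$ is independent of $(X,F)$ and $u$ is odd, so $\E[u|X,F]=0$. Whenever $V$ exists, it follows that
\[
\E[\ip{Y}{\Delta}\,|\,F]=\lambda\sqrt\theta\ \E_G\ip{G}{\Sigma u}\ge b\,\theta\alpha^2n/128.
\]
This happens with probability at least $\alpha/8$, so $\E\ip{Y}{\Delta}\ge(2+2\sigma)\theta n$. Lemma \ref{gain} gives $\theta\le2\sigma\sqrt\eps\le2\sigma\theta^2$, which contradicts $2\sigma\theta<1$. \hfill$\blacksquare$

\section{The Cost of Cuts Near Capacity}
In this section $\C$ is linear, that is, a group under coordinatewise multiplication. A \emph{character} is a product of code bits, viewed as a function on the group. Characters form a binary vector space, and distinct characters are orthonormal under the uniform distribution.

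\subsection{Arbitrary Cuts}
\begin{theorem}\label{cuts}
If a linear code with a relaxation of size $s$ and no auxiliary variables is $\eps$-good, then
\[
s\ \ge\ n\big(\exp(\kappa\,\eps^{-1/8})-3\big).
\]
\end{theorem}
\begin{proof}
Let $c=c(\tau)$ and $k=\lceil(2\log2)/c\rceil$. By Theorem \ref{main}, it is enough to show that the relaxation is $(1+4k^2,3\eps)$-balanced.

For a set $S$ of coordinates, let $\rho(S)$ be the dimension of the projection of $\C$ onto $S$. Choose $S_0$ to maximize $|S|-k\rho(S)$, and partition $\C$ by the value of $W=X_{S_0}$. Comparison with the empty set gives $H(W)=\rho(S_0)\log2\le c|S_0|/2$. By (\ref{good}),
\[
n(c-3\eps)\le I(X;Y)\le H(W)+(n-|S_0|)c\le nc-c|S_0|/2,
\]
and hence $H(W)\le3\eps n$.

Each class is a coset of the code shortened on $S_0$, and we identify it with that code. By the maximality of $S_0$, any $t$ coordinates outside $S_0$ have rank at least $t/k$ in the shortened code. A slack $a$ is an affine function of $x$. After merging coordinates that define the same character, its restriction to the class is
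\[
a=\bar a+\sum_l\beta_l\chi_l,
\]
where $\bar a$ is the class average. The $\chi_l$ are distinct nontrivial characters, any $t$ of which have rank at least $t/k$.

Order them by decreasing $|\beta_l|$ and select a linearly independent set $J$ greedily. Among the first $t$ characters at least $t/k$ are selected, so $\sum_{l\in J}|\beta_l|\ge\|\beta\|_1/k$.

Let $r=1/(2k)$. Draw the values $\chi_l$, $l\in J$, independently with means $-r\sgn\beta_l$, and then draw a uniform word of the class with these values. A character outside the span of $J$ has mean zero. Every other $\chi_l$ with $l\notin J$ is a product of at least two members of $J$, so its mean has magnitude at most $r^2$. Since $a\ge0$,
\[
0\le\bar a-r\|\beta\|_1/k+r^2\|\beta\|_1=\bar a-\|\beta\|_1/(4k^2).
\]
Therefore $\max a\le\bar a+\|\beta\|_1\le(1+4k^2)\bar a$.
\end{proof}

The inequalities may have any coefficients and any supports. In particular, the theorem applies to every pool of RPC cuts, Gomory cuts, or projected lift-and-project cuts. If $s$ is polynomial in $n$, it gives $\eps=\Omega(1/\log^8n)$.

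\subsection{Auxiliary Variables}
\begin{theorem}\label{sparse}
Suppose that a linear code with a relaxation of size $s$ is $\eps$-good, and that every slack is a real linear combination of at most $L$ characters. Then $\eps\ge\kappa\,(L\log(3+s/n))^{-8}$.
\end{theorem}
\begin{proof}
The coefficient of a character $\chi$ in a slack $a\ge0$ is $\E[a\chi]$, whose magnitude is at most $\E a$. Thus $\max a\le L\,\E a$, and the relaxation is $(L,0)$-balanced.
\end{proof}

\begin{corollary}\label{tanner}
Let a code be represented by a Tanner graph with any number of untransmitted state bits and with $M$ constraint nodes, each a binary linear code of length at most $L$. Consider the relaxation that confines the bits at each node to the convex hull of its component code. If it is $\eps$-good, then
\[
\eps\ge\kappa\,\big[L\big(L^2+\log(3+M/n)\big)\big]^{-8}.
\]
\end{corollary}
\begin{proof}
Choose the state bits as linear functions of the codeword, so that each is a character. Every slack then involves at most $L+1$ characters. A facet of a component polytope is determined by at most $L$ of its at most $2^L$ vertices. Including the box constraints, $s\le M2^{L^2}+2n$.
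\end{proof}

\begin{remark}
Applying $k$ rounds of the Sherali--Adams procedure to this relaxation multiplies each inequality by products of at most $k$ factors $1\pm z_i$. The resulting slacks involve at most $2^k(L+1)$ characters, so Theorem \ref{sparse} still applies. If the graph has polynomial size, $L$ is polylogarithmic in $n$, and $k=O(\log\log n)$, then the gap remains at least $1/\mathrm{polylog}\,n$.
\end{remark}

\subsection{Unlimited Numbers of Cuts}
An adaptive decoder may search a pool that is too large to list. The next theorem places no limit on the pool and restricts the form of the cuts instead. In our notation, the constraints of a parity check with support $S$ are
\begin{equation}\label{parity}
\sum_{i\in S}(1-t_ix_i)-2\ \ge\ 0,\qquad t\in\{\pm1\}^S,\quad\prod_{i\in S}t_i=-1.
\end{equation}

\begin{theorem}\label{narrow}
Suppose that a linear code is $\eps$-good with a relaxation defined by inequalities in the code bits. If each inequality either involves at most $L$ bits or has the form (\ref{parity}) for a word of the dual code, then $\eps\ge\kappa L^{-6}$.
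\end{theorem}
\begin{proof}
See Appendix II.
\end{proof}

For a Tanner graph without state bits, such as that of an expander code, the component length must therefore be $\Omega(\eps^{-1/6})$. This holds for any number of nodes, even if all RPCs are added.

\subsection{Tightness}
The random coding exponent is quadratic in the gap to capacity and is attained by linear codes \cite{Gal}. Hence some linear code of length $n=O(\eps^{-2}\log(1/\eps))$ is $\eps$-good with its own convex hull as the relaxation. This polytope has at most $2^{n^2}$ facets, each involving at most $n$ bits. So only the exponents can be improved in Theorems \ref{cuts} and \ref{narrow}. The least number of cuts per bit is $\exp(\eps^{-\Theta(1)})$, and the least $L$ is $\eps^{-\Theta(1)}$.

Neither theorem extends to the erasure channel. There, LP decoding succeeds whenever iterative decoding does \cite{FWK}, and check degrees of order $\log(1/\eps)$ suffice \cite{Sho}.

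\section{Conclusion}
On the AWGN channel, no choice of linear code and cuts gives an LP decoder whose size is polynomial in the inverse gap to capacity, as long as the cuts are written in the code bits. With state bits on a graph of polynomial size, the component length must still grow as a power of the inverse gap. Near capacity, a cutting-plane decoder needs an exponentially large pool, and that pool must contain wide cuts that are not parity-check constraints. Our results do not exclude an efficient separation procedure for such a pool.

We have not determined the best exponents, and the proofs use the Gaussian form of the noise. Theorem \ref{main} also becomes weak when an inequality has a large slack on a very small fraction of the codewords, as in the flow formulation of a trellis with many states. We have not been able to remove this restriction, although we expect that it is unnecessary.

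\begin{conjecture}
There is a constant $C$ such that every $\eps$-good binary code with an arbitrary relaxation of size $s$ satisfies $\eps\ge\kappa\,(\log(3+s/n))^{-C}$.
\end{conjecture}

\appendices
\section{Proof of Lemma \ref{tails}}
For small $\kappa_1$, Lemma \ref{info} gives $\E\tr\Sigma\ge3\alpha n/4$. Since $\tr\Sigma\le n$, we have $\tr\Sigma\ge\alpha n/2$ with probability at least $\alpha/4$. By Markov's inequality, with probability at least $\alpha/8$ both of the following hold:
\begin{equation}\label{event}
\tr\Sigma\ge\alpha n/2,\qquad K\le8\delta n/\alpha\le8\kappa_1\theta^4n/\alpha.
\end{equation}
Fix such an $F$. For a unit vector $e$, write $\xi_e=\ip{e}{X-m}$, and write $\E^\circ$ for expectation under $\mu^\circ$. Independence and $|X_i-m_i|\le2$ give $\E^\circ\xi_e^2\le1$ and $\E^\circ\xi_e^4\le7$.

\emph{Step 1 (comparison with the product distribution):} Let $f_1(y)=1-e^{-y^2/8}$ and $f_2=f_1^2$. We claim that for orthonormal $e_1,\ldots,e_k$ and $f\in\{f_1,f_2\}$,
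\begin{equation}\label{compare}
\Big|\sum_{l=1}^k\big(\E_\mu f(\sqrt\theta\,\xi_{e_l})-\E^\circ f(\sqrt\theta\,\xi_{e_l})\big)\Big|\le4\sqrt{kK}.
\end{equation}
For a standard Gaussian $g$, a direct integration shows that $f_i(y)=\E h_i(y+g)$, where
\[
h_1(v)=1-\tfrac{2}{\sqrt3}e^{-v^2/6},\qquad
h_2(v)=1-\tfrac{4}{\sqrt3}e^{-v^2/6}+\sqrt2\,e^{-v^2/2}.
\]
Both functions are $2$-Lipschitz. The left side of (\ref{compare}) is thus the difference between the expectations, under the two laws of $Z$, of the $2\sqrt k$-Lipschitz function $\sum_lh_i(\ip{e_l}{Z-\sqrt\theta\,m})$.

Under $\mu^\circ$, the density of $Z$ is a product of densities $q_i$ with
\[
-(\log q_i)''(z)=1-\theta\,\mathrm{Var}(X_i|Z_i=z)\ge1/2.
\]
By (T), the two laws can be coupled with mean squared distance at most $4K$. This proves (\ref{compare}).

\emph{Step 2 (eigenvalues):} Take an orthonormal eigenbasis of $\Sigma$. Apply (\ref{compare}) with $f_1$ to the eigenvectors $e_1,\ldots,e_k$ whose eigenvalues are below $\alpha/8$. From $y^2/8-y^4/128\le f_1(y)\le y^2/8$ we get
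\[
\sum_{l=1}^k\E^\circ\xi_{e_l}^2\le\Big(\frac\alpha8+\frac\theta2\Big)n+\frac{32\sqrt{nK}}{\theta}\le\frac{\alpha n}{4},
\]
where the last step holds for small $\kappa_1$ by (\ref{event}). Over the whole basis, the numbers $\E^\circ\xi_e^2$ sum to $\tr\Sigma\ge\alpha n/2$, and each is at most one. Hence at least $\alpha n/4$ eigenvalues are at least $\alpha/8$. At most $\alpha n/16$ eigenvalues exceed $16/\alpha$. The span $V_0$ of the eigenvectors with eigenvalues in $[\alpha/8,16/\alpha]$ therefore has dimension at least $3\alpha n/16$.

\emph{Step 3 (tails):} Choose a maximal orthonormal family of vectors $e\in V_0$ with $\E_\mu f_2(\sqrt\theta\,\xi_e)>\theta^2$, and let $k$ be its size. Since $f_2(y)\le y^4/64$, we have $\E^\circ f_2(\sqrt\theta\,\xi_e)\le\theta^2/8$. By (\ref{compare}), $\frac78\theta^2k\le4\sqrt{kK}$. For small $\kappa_1$, this and (\ref{event}) give
\[
k\le21K/\theta^4\le\alpha n/16.
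\]
Let $V$ be the orthogonal complement of the family in $V_0$. It has dimension at least $\alpha n/8$ and satisfies (a). By maximality, every unit vector $e\in V$ has $\E_\mu f_2(\sqrt\theta\,\xi_e)\le\theta^2$. Property (b) follows from $f_2(y)\ge\min\{y^4,1\}/81$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{narrow}}
We use Section III with the trivial partition, so $\pi$ is uniform on $\C$ and $\delta=3\eps$. At the cost of a constant factor, assume that $L\ge32/\alpha$. For a small constant $\kappa_4$, set
\[
\theta=\kappa_4/L,\qquad\zeta=\theta/L,\qquad\lambda=1/(4L).
\]
It suffices to prove that $\delta>\alpha\theta^2\zeta^2/256$, so suppose otherwise. Given $F$, call a coordinate $i$ \emph{free} if $\Sigma_{ii}\ge\alpha/4$ and $|\Sigma_{il}|\le\zeta$ for all $l\ne i$.

\emph{Step 1 (many coordinates are free):} Expanding $K$ by the chain rule, once in increasing and once in decreasing order of the coordinates, gives
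\[
2K\ge\sum_i\max_{l\ne i}I_\mu(Z_i;Z_l).
\]
We have $\E[\sgn Z_i|X]=\varrho X_i$ with $\varrho=\Pr(|G_i|\le\sqrt\theta)\ge\sqrt\theta/2$. The signs of $Z_i$ and $Z_l$ thus have covariance $\varrho^2\Sigma_{il}$, and Pinsker's inequality gives $I_\mu(Z_i;Z_l)\ge\theta^2\Sigma_{il}^2/32$.

By Lemma \ref{info}, the expected number of $i$ with $\max_{l\ne i}|\Sigma_{il}|>\zeta$ is at most $64\delta n/(\theta\zeta)^2\le\alpha n/4$. The same lemma gives $\E\tr\Sigma\ge3\alpha n/4$, so on average at least $\alpha n/2$ coordinates have $\Sigma_{ii}\ge\alpha/4$. The expected number of free coordinates is therefore at least $\alpha n/4$.

\emph{Step 2 (feasibility):} Put $\Delta_i=\lambda\Sigma_{ii}\sgn Y_i$ for free $i$, and $\Delta_i=0$ otherwise. Let $a(x)=w_0+\ip{w}{x}\ge0$ be one of the inequalities. Its slack at $(1-\theta)m+\theta m_\pi+\Delta$ is $(1-\theta)\mu(a)+\theta\pi(a)+\ip{w}{\Delta}$. It is thus enough to show that
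\begin{equation}\label{need}
|\ip{w}{\Delta}|\le\tfrac12\mu(a)+\theta\pi(a).
\end{equation}
Remove the coordinates that are constant on $\C$ and merge those that are equal. On $\C$ we can then write $a=\pi(a)+\sum_l\beta_lx_l$, where the $x_l$ are distinct nontrivial characters and $|\beta_l|\le\pi(a)$. Since $\zeta<\alpha/4$, a free coordinate $i$ is neither removed nor merged, so $\beta_i=w_i$.

Because $a\ge0$ on $\C$, we have $|\mathrm{Cov}_\mu(a,X_i)|\le2\mu(a)$. Hence $|w_i|\Sigma_{ii}\le2\mu(a)+\zeta\|\beta\|_1$ for free $i$. If $J$ is the set of free coordinates with $w_i\ne0$, then
\[
|\ip{w}{\Delta}|\le\lambda|J|\big(2\mu(a)+\zeta\|\beta\|_1\big).
\]
So (\ref{need}) holds whenever $|J|\le L$ and $\|\beta\|_1\le L\pi(a)$. This covers every inequality on at most $L$ bits.

For a constraint (\ref{parity}), the bound $\Sigma_{ii}=1-m_i^2\le2(1-t_im_i)$ gives
\[
\sum_{i\in S}\Sigma_{ii}\le2\mu(a)+4.
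\]
If $\mu(a)\ge2$, then $|\ip{w}{\Delta}|\le4\lambda\mu(a)$, and (\ref{need}) holds. If $\mu(a)<2$, then $|J|\le32/\alpha\le L$. Let $k$ be the number of nonconstant coordinates in $S$, so that $\|\beta\|_1\le k\le\pi(a)+2$. For $k\ge3$ this implies $\|\beta\|_1\le3\pi(a)$. For $k\le2$ we have $\|\beta\|_1\le2\pi(a)$. In both cases (\ref{need}) follows.

\emph{Step 3 (objective value):} The density of $Y_i$ is at most $1/(2\sqrt\tau)$, so $|Y_i|\le\alpha\sqrt\tau/8$ with probability at most $\alpha/8$. On average, then, at least $\alpha n/8$ free coordinates have $|Y_i|>\alpha\sqrt\tau/8$. For small $\kappa_4$,
\[
\E\ip{Y}{\Delta}\ge\frac{\alpha^3\sqrt\tau}{1024\,L}\,n\ge(2+2\sigma)\theta n.
\]
Lemma \ref{gain} gives $\theta\le2\sigma\sqrt\eps\le2\sigma\theta^2$, which is false for small $\kappa_4$. \hfill$\blacksquare$

\end{document}
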